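\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\bg}{\bar g}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\kmax}{\kappa_{\max}}

\begin{document}

\title[Inverse curvature flow without convexity]
{Inverse Hessian Curvature Flow in Minkowski Space without Convexity}
\author{Claude}
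\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inverse $\sigma_k$ curvature flow in Minkowski space, started from any $k$-convex standard co-compact hypersurface, exists for all time and converges to a hyperboloid after scaling. This holds for all $1\le k\le n$ and all powers $p\ge1$ of the speed. As an application, we obtain the full family of quermassintegral inequalities for $k$-convex hypersurfaces. We also show that every inverse Hessian quotient flow has co-compact solutions whose curvature blows up in finite time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n,1}$, $n\ge2$, be Minkowski space, with the product
\[
\ip{X}{Y}=x_1y_1+\dots+x_ny_n-x_{n+1}y_{n+1}.
\]
We write $\Hn(R)=\{\ip XX=-R^2,\ x_{n+1}>0\}$ and $\Hn=\Hn(1)$. All hypersurfaces below are smooth, connected, spacelike and without boundary. The principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are taken with respect to the future directed unit normal $\nu$, so that they equal $1/R$ on $\Hn(R)$. Let $\sigma_k$ be the $k$-th elementary symmetric polynomial, $s_k=\sigma_k/\binom nk$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. A hypersurface is \emph{$k$-convex} if $\kappa\in\Gamma_k$ at every point, and \emph{weakly $k$-convex} if $\kappa\in\overline{\Gamma}_k$ at every point. Thus $n$-convex means strictly convex.

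\begin{definition}[inverse curvature flow]
Given a curvature function $F=f(\kappa)>0$ and a power $p\ge1$, the inverse curvature flow of $X_0:M\to\R^{n,1}$ is the family $M_t=X(M,t)$ determined by
\begin{equation}\label{eq:flow}
\frac{\partial X}{\partial t}=-\frac{1}{F^{p}}\,\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
The inverse $\sigma_k$ curvature flow is the case $F=s_k^{1/k}$, $p=1$.
\end{definition}

In Euclidean space, Gerhardt \cite{Ge1} and Urbas \cite{Ur} proved that inverse curvature flows with $p=1$ make every star-shaped admissible hypersurface round. No convexity is needed, and Guan--Li \cite{GL} used this to prove the quermassintegral inequalities for star-shaped $k$-convex domains. In Minkowski space there are no closed spacelike hypersurfaces. Andrews--Chen--Fang--McCoy \cite{ACFM} studied expanding flows of convex hypersurfaces in the following class.

\begin{definition}[standard co-compact]
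A hypersurface $M$ is standard co-compact if it is invariant under a discrete group $G$ of linear, time-orientation preserving isometries of $\R^{n,1}$, the action on $M$ is free and properly discontinuous, and $M/G$ is compact.
\end{definition}

Li--Wang--Yin \cite{LWY1} proved that the inverse $\sigma_k$ curvature flow of a \emph{strictly convex} standard co-compact hypersurface converges to a hyperboloid after scaling, and they compared $\int\sigma_k$ with the area. They asked whether their theorem extends to $F=\sigma_k/\sigma_{k-1}$, which would give the full family of quermassintegral inequalities. In \cite{LWY2} they treated entire strictly convex hypersurfaces, and found a non-co-compact solution with $F=\sigma_n/\sigma_{n-1}$ that becomes singular. Both papers use the Gauss map parameterization, which requires convexity. For the quasilinear case $k=1$ in related Lorentzian settings, see Gerhardt \cite{Ge2} and Gao--Mao \cite{GM}.

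In this paper we remove the convexity. By Lemma \ref{lem:graph}, a standard co-compact hypersurface with $\sigma_1\ge0$ is a graph $\{r(z)z:z\in\Hn\}$, where $r$ is a positive function on the closed hyperbolic manifold $\Sigma=\Hn/G$. Define the scaling factor $\Theta$ by $\Theta'=-\Theta^p$, $\Theta(0)=1$. Then $\Theta=e^{-t}$ if $p=1$, and $\Theta^{1-p}=1+(p-1)t$ in general.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$, $p\ge1$ and $F=s_k^{1/k}$. Let $M_0$ be a $k$-convex standard co-compact hypersurface. Then \eqref{eq:flow} has a unique smooth $G$-equivariant $k$-convex solution, and it exists for all $t\ge0$. The scaled hypersurfaces $\Theta^{-1}M_t$ converge smoothly to a hyperboloid $\Hn(r_\infty)$. More precisely, there is $\beta>0$ such that
\[
\|\Theta(t)^{-1}r(\cdot,t)-r_\infty\|_{C^m(\Sigma)}\le C_m\Theta(t)^{\beta}\qquad\text{for all }m\ge0 .
\]
If $p>1$, then $r_\infty=1$. If $p=1$, then $\min_{M_0}r\le r_\infty\le\max_{M_0}r$ and $|\Hn(r_\infty)/G|\le|M_0/G|$.
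\end{theorem}

\begin{remark}
The convexity hypothesis cannot be weakened further. A standard co-compact hypersurface inside the future light cone is strictly convex at a minimum point of $r$. Hence it is $k$-convex as soon as $\sigma_k>0$ everywhere, which is needed to define the speed.
\end{remark}

The proof uses only two properties of $f$. We write $f_i=\partial f/\partial\kappa_i$ and $\kmax=\max_i\kappa_i$.
\begin{itemize}
\item[(A)] $\Gamma\supset\Gamma_n$ is an open, convex, symmetric cone, and $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree $1$. Moreover, $f>0$ in $\Gamma$, $f=0$ on $\partial\Gamma$, and $f(1,\dots,1)=1$.
\item[(B)] There is $c_0>0$ such that $f_i(\kappa)\ge c_0f(\kappa)/\kmax$ for all $\kappa\in\Gamma$ and all $i$.
\end{itemize}
We call a hypersurface \emph{admissible} if $\kappa\in\Gamma$ everywhere.

\begin{theorem}\label{thm:general}
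Theorem \ref{thm:main} holds for every $f$ satisfying {\rm(A)} and {\rm(B)}, with ``admissible'' in place of ``$k$-convex''.
\end{theorem}

Condition (B) is not needed in Euclidean space, but here it cannot be dropped. Consider on $\Gamma_k$ the functions
\begin{equation}\label{eq:family}
f=\prod_{j=1}^k\Big(\frac{s_j}{s_{j-1}}\Big)^{\alpha_j},\qquad \alpha_j\ge0,\quad\alpha_k>0,\quad\sum_{j=1}^k\alpha_j=1 .
\end{equation}
They include all $(s_k/s_l)^{1/(k-l)}$ with $0\le l<k$, and among these $\alpha_1>0$ only for $l=0$. For this family there is a complete dichotomy.

\begin{theorem}\label{thm:dichotomy}
Let $f$ be given by \eqref{eq:family}, and let $p\ge1$.
\begin{enumerate}
\item If $\alpha_1>0$, then the conclusions of Theorem \ref{thm:main} hold for every $k$-convex standard co-compact $M_0$.
\item If $\alpha_1=0$, then for every closed hyperbolic manifold $\Hn/G$ there is a strictly convex, $G$-invariant, standard co-compact $M_0$ such that $\max_{M_t}\kmax\to\infty$ in finite time.
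\end{enumerate}
\end{theorem}

So the question of \cite{LWY1} on the quotient flow has a negative answer. The inequalities that motivated it are nevertheless true, and they do not need convexity. Put
\[
V_l=\frac1{|\Sigma|}\int_{M/G}s_l\,d\mu_g\quad(0\le l\le n-1),\qquad V_{-1}=\frac1{|\Sigma|}\int_\Sigma r^{n+1}\,d\mu_{\bg},
\]
where $\bg$ is the hyperbolic metric. Up to the factor $(n+1)/|\Sigma|$, the number $V_{-1}$ is the volume, modulo $G$, of the region between $M$ and the light cone. The radii $\cR_l=V_l^{1/(n-l)}$ all equal $R$ on $\Hn(R)$.

\begin{theorem}\label{thm:AF}
Let $1\le k\le n-1$, and let $M$ be a weakly $k$-convex standard co-compact hypersurface. Then
\begin{equation}\label{eq:AF}
\cR_k\le\cR_{k-1}\le\dots\le\cR_0\le\cR_{-1}.
\end{equation}
Equality holds in any one of these inequalities if and only if $M=\Hn(R)$ for some $R>0$.
\end{theorem}

\begin{remark}
The inequality of \cite{LWY1} is $\cR_k\le\cR_0$ for convex $M$. For convex $M$, the whole chain also follows from Fillastre's reversed Alexandrov--Fenchel inequality \cite{Fi}. The last inequality is the elementary Lorentzian isoperimetric inequality, cf.\ Bahn--Ehrlich \cite{BE}. The point of Theorem \ref{thm:AF} is the non-convex case, which is the counterpart of \cite{GL}.
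\end{remark}

The main difficulty is the curvature estimate. The evolution of $\kmax$ contains the term $(p+1)F^{-p}\kmax^2$, whose sign is unfavorable. A term of the same kind arises for the equation $\sigma_k=\psi(X,\nu)$ in Euclidean space. There it was controlled by Guan--Ren--Wang \cite{GRW} for convex solutions and for $k=2$, and by Ren--Wang \cite{RW} for $k=n-1$. Recently Yan \cite{Yan} reached $2k\ge n$, and independently Yang \cite{Yang} reached $2k>n$. These arguments rest on concavity inequalities for third order terms.

We do not differentiate the equation twice. Instead, we show that the height of $M_t$ over its tangent planes stays below a suitable function of the distance. The two-point computation is modeled on the non-collapsing argument of Andrews \cite{An} and Andrews--Langford--McCoy \cite{ALM}. The idea of gaining from the shape of the comparison function, by coupling the two points in opposite directions, goes back to Ishii--Lions \cite{IL}. With our comparison function, (B) turns this gain into a quantity that beats the unfavorable term for every $k$.

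The quotient flows used in \cite{GL} are unavailable by Theorem \ref{thm:dichotomy}. We prove Theorem \ref{thm:AF} by keeping $F=s_k^{1/k}$ and letting $p\to\infty$. We do not treat $p<1$, and we do not know whether (B) is necessary outside the family \eqref{eq:family}.

The paper is organized as follows. Section \ref{sec:prelim} contains facts on curvature functions and radial graphs, and Section \ref{sec:evol} contains the evolution equations. In Section \ref{sec:unnorm} we estimate the unnormalized flow. In Section \ref{sec:norm} we prove the gradient and curvature estimates for the normalized flow, and obtain long-time existence. Convergence is proved in Section \ref{sec:conv}, the inequalities in Section \ref{sec:ineq}, and the blow-up in Section \ref{sec:blow}.

\section{Curvature Functions and Radial Graphs}\label{sec:prelim}

\subsection{Curvature Functions}
We recall some standard consequences of (A); see \cite{CNS}. Concavity and homogeneity give
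\begin{equation}\label{eq:concave}
f(b)\le\sum_if_i(\kappa)b_i\qquad\text{for all }\kappa,b\in\Gamma .
\end{equation}
In particular, $\sum_if_i\ge1$ and $f\le s_1$. Hence $\kmax>0$ and $|\kappa_i|\le(n-1)\kmax$ in $\Gamma$. We have $f_i\le f_j$ whenever $\kappa_i\ge\kappa_j$, and $\Gamma+\overline\Gamma_n\subset\Gamma$. The induced function $F$ on symmetric matrices is concave. If a symmetric matrix has eigenvalues $\kappa\in\Gamma$, then its diagonal $b$ is a convex combination of permutations of $\kappa$. Therefore $b\in\Gamma$ and $f(b)\ge f(\kappa)$. Finally, (B) at $(1,\dots,1)$ shows that $c_0\le1/n$.

\begin{lemma}\label{lem:family}
The function \eqref{eq:family} satisfies {\rm(A)} with $\Gamma=\Gamma_k$. If $\alpha_1>0$, it satisfies {\rm(B)} with $c_0=\alpha_1/n$.
\end{lemma}

\begin{proof}
Each $Q_j=s_j/s_{j-1}$ is concave on $\Gamma_j$ and has positive partial derivatives there; see \cite{HS}. So $f$ is concave. It vanishes on $\partial\Gamma_k$, because $Q_j\le s_j^{1/j}\le s_1$ and $\alpha_k>0$. Finally,
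\[
\frac{f_i}{f}=\sum_j\alpha_j\,\partial_i\log Q_j\ge\frac{\alpha_1}{\sigma_1}\ge\frac{\alpha_1}{n\kmax}.\qedhere
\]
\end{proof}

Thus Theorem \ref{thm:main} and Theorem \ref{thm:dichotomy}(1) are special cases of Theorem \ref{thm:general}. From now until the end of Section \ref{sec:conv} we assume (A) and (B).

\begin{lemma}\label{lem:algebra}
Let $b\in\Gamma$, and suppose that $b_i\le K$ for all $i$.
\begin{enumerate}
\item For $B\ge0$ we have $f(b_1+B,b_2,\dots,b_n)\ge(1+B/K)^{c_0}f(b)$.
\item If $b_1<0$, then $f(0,b_2,\dots,b_n)\ge b_1^2/(2n^2K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B), $\frac{d}{dt}\log f(b_1+t,b_2,\dots,b_n)\ge c_0/(K+t)$ for $t\ge0$. This gives (1).

For (2), evaluate $f$ and its derivatives at $(t,b_2,\dots,b_n)$, where $b_1\le t<0$. By Euler's identity,
\[
|t|\le f+|t|\sum_{j=1}^nf_j=\sum_{j\ge2}f_j\,(b_j-t).
\]
The terms with $b_j\le t$ are nonpositive. In the other terms, $f_j\le f_1$ and $b_j-t\le nK$. Hence $f_1\ge|t|/(n^2K)$, and we integrate from $b_1$ to $0$.
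\end{proof}

\subsection{Radial Graphs}
Our conventions are $\nabla_i\nabla_jX=h_{ij}\nu$ and $\nabla_i\nu=h_i^jX_j$. Let
\[
u=-\ip X\nu,\qquad\rho=-\tfrac12\ip XX .
\]
Writing $X=X^\top+u\nu$ and using the Codazzi equation, we find
\begin{equation}\label{eq:rho-u}
\begin{gathered}
\nabla\rho=-X^\top,\qquad|\nabla\rho|^2=u^2-2\rho,\qquad\nabla^2\rho=uh-g,\\
\nabla^2u=-\nabla_{X^\top}h-h+uh^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:graph}
Let $M$ be standard co-compact, possibly immersed, with $\sigma_1\ge0$. Then $\Sigma=\Hn/G$ is a closed manifold, and $M=\{r(z)z:z\in\Hn\}$ for a smooth $G$-invariant function $r>0$. At a minimum point of $r$ we have $h\ge g/r$, and at a maximum point we have $h\le g/r$.
\end{lemma}

\begin{proof}
The function $\rho$ is $G$-invariant, so it attains its minimum. At a minimum point, $X=u\nu$ and $uh\ge g$. Taking the trace gives $u>0$ there, and so $\min\rho=u^2/2>0$. By connectedness, $X$ is timelike and future directed on all of $M$.

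Let $r=\sqrt{2\rho}$ and $\pi=X/r:M\to\Hn$. Then $r^2\pi^*\bg=g+dr\otimes dr\ge g$. Since $g$ is complete and $r$ is bounded, $\pi^*\bg$ is a complete metric. Thus $\pi$ is a covering map, and hence a $G$-equivariant diffeomorphism. The last assertion follows from \eqref{eq:rho-u}, because $u=r$ at critical points of $r$.
\end{proof}

Let $\varphi=\log r$, and let $\bnabla$ be the connection of $\bg$. The graph is spacelike exactly when $|\bnabla\varphi|<1$. With $v=(1-|\bnabla\varphi|^2)^{-1/2}$ and $\gamma=\bg-d\varphi\otimes d\varphi$, direct computation gives
\begin{equation}\label{eq:graph}
g=r^2\gamma,\qquad\nu=v(z+\bnabla\varphi),\qquad u=rv,\qquad h=rv\,(\gamma+\bnabla^2\varphi).
\end{equation}

\section{Evolution Equations}\label{sec:evol}

Under any normal variation $\partial_tX=-S\nu$ we have (see \cite[Section 3]{LWY1})
\begin{equation}\label{eq:variation}
\partial_tg_{ij}=-2Sh_{ij},\qquad\partial_t\nu=-\nabla S,\qquad\partial_th^i_j=-\nabla^i\nabla_jS+S(h^2)^i_j .
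\end{equation}
The Newton tensors are divergence free. So, as in \cite[Section 8]{LWY1}, for $G$-invariant $S$ we get
\begin{equation}\label{eq:dV}
\frac{d}{dt}V_l=-\frac{n-l}{|\Sigma|}\int_{M_t/G}S\,s_{l+1}\,d\mu_g,\qquad0\le l\le n-1 .
\end{equation}
For the flow \eqref{eq:flow} we write $F^{ij}=\partial F/\partial h_{ij}$ and
\[
S=F^{-p},\qquad a=pF^{-p-1},\qquad\Lop=\partial_t-aF^{ij}\nabla_i\nabla_j,\qquad|h|_F^2=\sum_if_i\kappa_i^2 .
\]
Note that $\nabla S=-a\nabla F$ and $aF=pS$.

\begin{proposition}\label{prop:evol}
Under \eqref{eq:flow},
\[
\Lop S=-a|h|_F^2S,\qquad\Lop u=(p-1)S-a|h|_F^2u,\qquad\Lop\rho=-(p+1)Su+a\sum_if_i .
\]
\end{proposition}

\begin{proof}
The first equation follows from the last formula in \eqref{eq:variation}. For the other two, combine $\partial_tu=-S+\ip{X}{\nabla S}$ and $\partial_t\rho=-Su$ with \eqref{eq:rho-u}.
\end{proof}

\section{A Priori Estimates for the Unnormalized Flow}\label{sec:unnorm}

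\subsection{Short-Time Existence}
By Lemma \ref{lem:graph} and \eqref{eq:graph}, equivariant admissible solutions of \eqref{eq:flow} correspond, up to tangential diffeomorphisms, to admissible solutions on $\Sigma$ of
\begin{equation}\label{eq:scalar}
\partial_t\varphi=-\frac Su=-e^{(p-1)\varphi}\,v^{-p-1}\,F\big(I+\gamma^{-1}\bnabla^2\varphi\big)^{-p}.
\end{equation}
This is a parabolic equation on a closed manifold. It therefore has a unique smooth admissible solution on a maximal interval $[0,T)$. In Sections \ref{sec:unnorm}--\ref{sec:conv}, constants depend on $n$, $f$, $p$ and $M_0$, but not on $T$.

\subsection{Estimates on the Radial Function and the Speed}

\begin{proposition}\label{prop:C0}
Let $R_\pm$ solve $R_\pm'=-R_\pm^p$ with $R_-(0)=\min_{M_0}r$ and $R_+(0)=\max_{M_0}r$. Then, on $[0,T)$,
\[
R_-\le r\le R_+,\qquad C^{-1}\le\frac r\Theta\le C,\qquad C^{-1}\le\Theta^{p-1}\frac uS\le C .
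\]
\end{proposition}

\begin{proof}
At a spatial maximum of $r$, Lemma \ref{lem:graph} gives $F\le1/r$, so $\partial_tr=-S\le-r^p$. At a spatial minimum the inequalities are reversed. This proves the first estimate. The second follows because $R_\pm/\Theta$ is constant if $p=1$, while for $p>1$
\begin{equation}\label{eq:ratio}
(R_\pm/\Theta)^{1-p}=1+\big(R_\pm(0)^{1-p}-1\big)\Theta^{p-1}.
\end{equation}
Next, Proposition \ref{prop:evol} gives
\[
\Lop\frac uS=p-1+2aF^{ij}\,\nabla_i\log S\;\nabla_j\frac uS .
\]
By the maximum principle, $u/S-(p-1)t$ stays between its initial minimum and maximum, which are positive. Since $\Theta^{1-p}=1+(p-1)t$, the third estimate follows.
\end{proof}

\section{Normalized Flow and Long-time Existence}\label{sec:norm}

We now pass to $\tilde X=X/\Theta$ and to the time $\tau=-\log\Theta$, so that $d\tau/dt=\Theta^{p-1}$. In this section and the next we omit the tildes, and $\Lop$ stands for $\partial_\tau-aF^{ij}\nabla_i\nabla_j$. By scaling, we have
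\begin{gather}
\partial_\tau X=-S\nu+X,\qquad\partial_\tau\nu=-\nabla S,\label{eq:normflow}\\
\Lop u=u+(p-1)S-a|h|_F^2u,\qquad\Lop\rho=2\rho-(p+1)Su+a\sum_if_i,\label{eq:normevol}
\end{gather}
and Proposition \ref{prop:C0} becomes
\begin{equation}\label{eq:normC0}
C^{-1}\le r\le C,\qquad C^{-1}\le u/S\le C .
\end{equation}
Below, $[0,\tau_1]$ is an arbitrary compact interval on which the solution exists.

\subsection{Gradient Estimate}

\begin{proposition}\label{prop:C1}
There are constants $C$ and $\theta<1$ such that the normalized flow satisfies
\[
C^{-1}\le u\le C,\qquad C^{-1}\le F\le C,\qquad|\bnabla\varphi|\le\theta .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:normC0} and $u=rv\ge r$, it suffices to bound $u$ from above. Let $\eps=c_0^2/16$, and consider a maximum point of $\phi=\log u-\eps\log\rho$ over $[0,\tau_1]$. We may assume that $\tau>0$ and $u^2\ge4\rho$ there. Since $\nabla u/u=\eps\nabla\rho/\rho$ at this point, \eqref{eq:normevol} gives
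\[
0\le\Lop\phi\le1+(p-1)\frac Su+\eps(p+1)\frac{Su}\rho-a\Big(|h|_F^2+\eps(1-\eps)\frac{F^{ij}\rho_i\rho_j}{\rho^2}\Big).
\]
We have $|\nabla\rho|^2\ge u^2/2$. So (B) shows that the expression in the last bracket is at least
\[
c_0F\Big(\kmax+\frac{\eps u^2}{4\rho^2\kmax}\Big)\ge c_0\sqrt\eps\,\frac{Fu}{\rho}=\frac{c_0^2}4\,\frac{Fu}\rho .
\]
Using $aF=pS$ and $\eps(p+1)\le pc_0^2/8$, we obtain $Su/\rho\le C$. By \eqref{eq:normC0}, $u\le C$ at this point. Hence $u\le C$ everywhere, with a larger constant.
\end{proof}

\subsection{Estimates on Principal Curvatures}
For two points $x,y\in M$ at the same time, set
\[
W=X(y)-X(x),\qquad d=\sqrt{\ip WW},\qquad P=-\ip W{\nu_x}.
\]
Thus $P$ is the height of $X(y)$ over the tangent plane at $x$. If $y\to x$ along a geodesic with unit tangent $e$, then $2P/d^2\to h(e,e)$.

\begin{lemma}\label{lem:chord}
The vector $W$ is spacelike for $x\ne y$, and the set $\{d\le1,\ 0\le\tau\le\tau_1\}$ is compact modulo $G$. On this set,
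\[
|P|\le Ld,\qquad|P|\le C(\tau_1)\,d^2,
\]
where $L\ge1$ does not depend on $\tau_1$.
\end{lemma}

\begin{proof}
Write $X(x)=r_xz$ and $X(y)=r_y(z\cosh\ell+e\sinh\ell)$, where $e\in T_z\Hn$ is a unit vector and $\ell\ge0$. By Proposition \ref{prop:C1}, $|\varphi_y-\varphi_x|\le\theta\ell$. Hence
\[
\ip WW=2r_xr_y\big(\cosh\ell-\cosh(\varphi_y-\varphi_x)\big)\ge r_xr_y(1-\theta^2)\ell^2 .
\]
So $\ell\le Cd$, which proves the first two assertions. By \eqref{eq:graph},
\[
P=v_x\big(r_y\cosh\ell-r_x-r_y\ip{\bnabla\varphi(z)}{e}\sinh\ell\big).
\]
For bounded $\ell$, this is bounded by $C\ell$ uniformly in time. By Taylor's formula, it is also bounded by $C(\tau_1)\ell^2$.
\end{proof}

We now define the comparison function. First fix $A>0$ such that
\begin{equation}\label{eq:A}
1+\tfrac12Aq^2\ge(1+q^2)^{2/c_0}\qquad\text{for }0\le q\le2L .
\end{equation}
Given $\Lambda>0$ and $0<\eta\le1$, define $q=q(d)>0$ and $\omega=\omega(d)$ for $d>0$ by
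\begin{equation}\label{eq:omega}
q^{1+\eta}e^{Aq^2/2}=\Lambda d,\qquad\omega(d)=\int_0^dq(s)\,ds .
\end{equation}
Put
\[
K=\frac qd=\Lambda q^{-\eta}e^{-Aq^2/2},\qquad\delta=\eta+Aq^2 .
\]
Then $q$ is increasing, $K$ is decreasing, and $K\to\infty$ as $d\to0$. Moreover,
\begin{equation}\label{eq:omega2}
\omega'=q,\qquad K=(1+\delta)\,\omega'',\qquad\tfrac12qd\le\omega\le qd .
\end{equation}

The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:twopoint}
There is $\Lambda$, independent of $\eta$ and $\tau_1$, such that $P<\omega(d)$ whenever $0<d\le1$ and $0\le\tau\le\tau_1$.
\end{lemma}

\begin{proof}
Let $Z=P-\omega(d)$, and suppose that the set
\[
\mathcal Z=\{(x,y,\tau):0<d\le1,\ 0\le\tau\le\tau_1,\ Z\ge0\}
\]
is not empty.

\emph{Step 1. The first contact.}
On $\mathcal Z$, Lemma \ref{lem:chord} and \eqref{eq:omega2} give
\begin{equation}\label{eq:K0}
q\le2L,\qquad K\ge K_0:=\frac{\Lambda}{2L}e^{-2AL^2},\qquad K\le\frac{2P}{d^2}\le2C(\tau_1).
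\end{equation}
The last inequality shows that $d$ is bounded away from $0$ on $\mathcal Z$. So $\mathcal Z$ is compact modulo $G$. Choose $\Lambda$ so large that $K_0>2L$ and $K_0>2C(0)$, where $C(0)$ is the constant of Lemma \ref{lem:chord} for the initial hypersurface. Then $d=q/K<1$ and $\tau>0$ on $\mathcal Z$.

Fix a point $(x,y,\tau)\in\mathcal Z$ with least $\tau$. At this point $P=\omega$ and $\partial_\tau Z\ge0$, and $Z$ has a local maximum in the two space variables. From now on, $h$, $\kappa$, $f_i$, $a$ and the tangential projection $W^\top$ refer to $x$, and $h^y$ is the second fundamental form at $y$.

\emph{Step 2. First derivatives.}
Move $x$ and $y$ along geodesics with velocities $\xi$ and $\zeta$. Denoting derivatives along this motion by dots, we have
\[
\dot Z=-\ip{\zeta}{\nu_x+KW}-\ip{W}{h\xi-K\xi}=0 .
\]
Therefore
\begin{equation}\label{eq:first}
hW^\top=KW^\top,\qquad\nu_x+KW=\lambda\nu_y\quad\text{for some }\lambda\in\R .
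\end{equation}
Write $W=we_1+\omega\nu_x$, where $e_1$ is a unit tangent vector at $x$ and $w=\sqrt{d^2+\omega^2}$. Complete $e_1$ to an orthonormal basis $e_1,\dots,e_n$ of principal directions at $x$. Then $\kappa_1=K$; this need not be the largest principal curvature.

With $\mu=1+K\omega$, we have $\lambda\nu_y=\mu\nu_x+Kwe_1$. Taking the product with $\nu_x$ shows that $\lambda>0$, and
\[
\lambda^2=\mu^2-K^2w^2=1+\frac{2q\omega}d-q^2=\frac{w^2}{d^2}-\Big(q-\frac\omega d\Big)^2 .
\]
Together with \eqref{eq:omega2}, this gives
\begin{equation}\label{eq:lambda}
1\le\lambda\le\frac wd,\qquad1\le\mu\le1+q^2 .
\end{equation}
The vectors $\bar e_1=\lambda^{-1}(\mu e_1+Kw\nu_x)$ and $\bar e_i=e_i$, $i\ge2$, form an orthonormal basis of the tangent space at $y$. Note that $\ip W{\bar e_1}=w/\lambda$. Let
\[
b_i=\lambda\,h^y(\bar e_i,\bar e_i).
\]
This is the diagonal of $\lambda h^y$. Hence $b\in\Gamma$ and
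\begin{equation}\label{eq:fb}
f(b)\ge\lambda F(y)\ge F(y).
\end{equation}

\emph{Step 3. Second derivatives.}
Along the same geodesics,
\begin{gather*}
\dot W=\zeta-\xi,\qquad\ddot W=h^y(\zeta,\zeta)\nu_y-h(\xi,\xi)\nu_x,\\
\dot\nu_x=h\xi,\qquad\ddot\nu_x=(\nabla_\xi h)\xi+|h\xi|^2\nu_x .
\end{gather*}
Using the Codazzi equation and $P=\omega$, we obtain
\begin{align*}
\ddot P&=-h^y(\zeta,\zeta)\ip{\nu_y}{\nu_x}-h(\xi,\xi)-2\ip{\dot W}{h\xi}-\nabla_{W^\top}h(\xi,\xi)+\omega|h\xi|^2,\\
\big(\omega(d)\big)^{\cdot\cdot}&=K\Big(\ip{\dot W}{\dot W}+h^y(\zeta,\zeta)\ip W{\nu_y}+\omega h(\xi,\xi)\Big)-\frac{K-\omega''}{d^2}\ip W{\dot W}^2 .
\end{align*}
Subtracting and using \eqref{eq:first}, we get
\begin{equation}\label{eq:second}
\begin{aligned}
0\ge\ddot Z={}&\lambda h^y(\zeta,\zeta)-\mu h(\xi,\xi)+\omega|h\xi|^2-\nabla_{W^\top}h(\xi,\xi)\\
&-2\ip{\zeta-\xi}{h\xi}-K\ip{\zeta-\xi}{\zeta-\xi}+\frac{K-\omega''}{d^2}\ip W{\zeta-\xi}^2 .
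\end{aligned}
\end{equation}
Recall that $K-\omega''=\delta\omega''>0$. We make three choices of $(\xi,\zeta)$.

The choice $(0,\bar e_i)$ gives
\begin{equation}\label{eq:bK}
b_i\le K,\qquad1\le i\le n .
\end{equation}
The choice $(e_i,e_i)$ with $i\ge2$ gives
\begin{equation}\label{eq:ii}
b_i-\mu\kappa_i\le\nabla_{W^\top}h_{ii}.
\end{equation}
Finally, take $(e_1,s\bar e_1)$ with $s\in\R$. Since $h\xi=K\xi$, we have
\[
-\mu h(\xi,\xi)+\omega|h\xi|^2=-K,\qquad-2\ip{\zeta-\xi}{h\xi}-K\ip{\zeta-\xi}{\zeta-\xi}=K(1-s^2).
\]
Also $\ip W{\zeta-\xi}=(s-\lambda)w/\lambda$, and $w/\lambda\ge d$ by \eqref{eq:lambda}. Thus
\begin{equation}\label{eq:11}
E(s):=s^2(b_1-K)+(K-\omega'')(s-\lambda)^2\le\nabla_{W^\top}h_{11}.
\end{equation}

Suppose that $s$ is chosen with $E(s)\ge0$, and put
\[
\hat b=(K+E(s),b_2,\dots,b_n).
\]
By \eqref{eq:bK}, $\hat b\in\Gamma$. Multiply \eqref{eq:11} by $f_1$ and \eqref{eq:ii} by $f_i$, and add. Using $\sum_if_i\kappa_i=F(x)$, $\kappa_1=K$, $\mu\ge1$ and \eqref{eq:concave}, we find
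\begin{equation}\label{eq:gradF}
\nabla_{W^\top}F\ge f_1\big(\mu K+E(s)\big)+\sum_{i\ge2}f_ib_i-\mu F(x)\ge f(\hat b)-\mu F(x).
\end{equation}

\emph{Step 4. The time derivative.}
By \eqref{eq:normflow}, $\partial_\tau W=-S(y)\nu_y+S(x)\nu_x+W$. Hence, by \eqref{eq:first},
\begin{align*}
0\le\partial_\tau Z&=-\ip{\partial_\tau W}{\nu_x+KW}+\ip W{\nabla S(x)}\\
&=-\lambda S(y)+\mu S(x)+(\omega-qd)-a\nabla_{W^\top}F .
\end{align*}
Here $\omega-qd\le0$. Insert \eqref{eq:gradF}, divide by $S(x)$, and use \eqref{eq:lambda}. The result is
\begin{equation}\label{eq:key}
\Big(\frac{F(x)}{F(y)}\Big)^p+p\,\frac{f(\hat b)}{F(x)}\le(p+1)(1+q^2).
\end{equation}

\emph{Step 5. The choice of $s$.}
Suppose first that $b_1\ge-\omega''$. Take $s=-\delta/2$. Since $\lambda\ge1$, we have $(s-\lambda)^2\ge s^2+1+\delta$. Therefore
\begin{align*}
E(s)&\ge\frac{\delta^2}4(b_1-\omega'')+\delta(1+\delta)\omega''\\
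&\ge\Big(\delta+\frac{\delta^2}2\Big)\omega''\ge\frac{\delta K}2 .
\end{align*}
So $\hat b_1\ge b_1+\delta K/2$. By Lemma \ref{lem:algebra}(1) and \eqref{eq:fb},
\[
f(\hat b)\ge NF(y),\qquad N=(1+\delta/2)^{c_0}.
\]
By the weighted inequality of arithmetic and geometric means, the left side of \eqref{eq:key} is at least $(p+1)N^{p/(p+1)}\ge(p+1)N^{1/2}$. Thus $N\le(1+q^2)^2$. This contradicts \eqref{eq:A}, because $\delta>Aq^2$ and $q\le2L$.

Suppose next that $b_1<-\omega''$. Take $s=0$, so that $E(s)>0$ and $\hat b_1>0$. By Lemma \ref{lem:algebra}(2), \eqref{eq:omega2} and \eqref{eq:K0},
\[
f(\hat b)\ge\frac{(\omega'')^2}{2n^2K}=\frac{K}{2n^2(1+\delta)^2}\ge\frac{K_0}{2n^2(2+4AL^2)^2}.
\]
On the other hand, \eqref{eq:key} gives $f(\hat b)\le2(1+4L^2)F(x)$, and $F\le C$ by Proposition \ref{prop:C1}. This is a contradiction if $\Lambda$ is large. None of the conditions imposed on $\Lambda$ involves $\eta$ or $\tau_1$.
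\end{proof}

\begin{proposition}\label{prop:C2}
Along the normalized flow, $\kappa$ stays in a fixed compact subset of $\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, $q\le(\Lambda d)^{1/(1+\eta)}$. Letting $\eta\to0$ in Lemma \ref{lem:twopoint}, we get $P\le\Lambda d^2/2$ for $d\le1$. Letting $y\to x$ gives $\kmax\le\Lambda$, and hence $|\kappa_i|\le(n-1)\Lambda$. Finally, $f(\kappa)\ge C^{-1}$, while $f=0$ on $\partial\Gamma$.
\end{proof}

\subsection{Long-time Existence}

\begin{theorem}\label{thm:long}
We have $T=\infty$. For each $m$, the normalized function $\varphi(\cdot,\tau)$ is bounded in $C^m(\Sigma)$, uniformly in $\tau$.
\end{theorem}

\begin{proof}
By \eqref{eq:scalar}, the normalized function satisfies
\begin{equation}\label{eq:normscalar}
\partial_\tau\varphi=1-e^{(p-1)\varphi}\,v^{-p-1}\,F\big(I+\gamma^{-1}\bnabla^2\varphi\big)^{-p}.
\end{equation}
By \eqref{eq:normC0} and Propositions \ref{prop:C1} and \ref{prop:C2}, both $\|\varphi\|_{C^2}$ and $|\partial_\tau\varphi|$ are bounded, and the equation is uniformly parabolic along the solution. Its right side is concave in $\bnabla^2\varphi$. The Evans--Krylov theorem \cite{Kr} gives a uniform $C^{2,\alpha}$ bound, and the Schauder estimates bound all higher derivatives. So the solution extends past any finite time.
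\end{proof}

\section{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $p>1$, then Proposition \ref{prop:C0} and \eqref{eq:ratio} give $|\varphi|\le Ce^{-(p-1)\tau}$.

Let $p=1$, and put $\Phi=F(I+\gamma^{-1}\bnabla^2\varphi)$. Then \eqref{eq:normscalar} reads
\[
\partial_\tau\varphi=\Phi^{-1}\big(\Phi-F(I)+|\bnabla\varphi|^2\big).
\]
The eigenvalues along the segment from $I$ to $I+\gamma^{-1}\bnabla^2\varphi$ stay in a fixed compact subset of $\Gamma$. Integrating the derivative of $F$ along this segment, we obtain a uniformly parabolic linear equation
\[
\partial_\tau\varphi=a^{ij}\bnabla_i\bnabla_j\varphi+c^i\bnabla_i\varphi
\]
with bounded coefficients. Thus $\max\varphi$ is nonincreasing and $\min\varphi$ is nondecreasing. Apply the Krylov--Safonov Harnack inequality \cite{Kr} on $\Sigma\times[\tau,\tau+2]$ to $\max\varphi(\cdot,\tau)-\varphi$ and to $\varphi-\min\varphi(\cdot,\tau)$. This gives
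\[
\operatorname{osc}\varphi(\cdot,\tau+2)\le\vartheta\operatorname{osc}\varphi(\cdot,\tau)
\]
with a fixed $\vartheta<1$. So $\varphi$ converges exponentially to a constant $\log r_\infty$, and $\min_{M_0}r\le r_\infty\le\max_{M_0}r$.

In both cases, interpolation with the bounds of Theorem \ref{thm:long} gives exponential convergence in every $C^m$. Finally, for $p=1$, formula \eqref{eq:dV} and $F\le s_1$ show that $e^{nt}V_0$ is nonincreasing along the unnormalized flow. This proves the volume inequality.
\end{proof}

\section{Application to Geometric Inequalities}\label{sec:ineq}

In this section $1\le k\le n-1$, $F=s_k^{1/k}$, and the flows are unnormalized. On $\Gamma_k$, the Newton--Maclaurin inequalities give
\begin{equation}\label{eq:NM}
\frac{s_{k+1}}{s_k}\le\frac{s_k}{s_{k-1}}\le F .
\end{equation}

\begin{lemma}\label{lem:radius}
If $M$ is $k$-convex and standard co-compact, then $\cR_{k-1}\le\max_Mr$ and $\cR_k\le\max_Mr$.
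\end{lemma}

\begin{proof}
Run the flow with $p=1$. For $l\in\{k-1,k\}$, \eqref{eq:dV} and \eqref{eq:NM} give $V_l'\ge-(n-l)V_l$. So $e^t\cR_l$ is nondecreasing. By Theorem \ref{thm:main}, it converges to $r_\infty\le\max_Mr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AF}]
By \eqref{eq:graph}, $d\mu_g=r^nv^{-1}d\mu_{\bg}$ with $v\ge1$. H\"older's inequality gives $\cR_0\le\cR_{-1}$, with equality only if $r$ is constant. Since $\overline\Gamma_k\subset\overline\Gamma_l$ for $l\le k$, it remains to treat $\cR_k\le\cR_{k-1}$.

Let $m=n-k$ and $D=\cR_k^m-\cR_{k-1}^m$. By \eqref{eq:dV}, under any normal variation $\partial_tX=-S\nu$,
\begin{equation}\label{eq:dD}
D'=\frac m{|\Sigma|}\int_{M_t/G}S\Big(\frac{s_k}{\cR_{k-1}}-s_{k+1}\Big)d\mu_g .
\end{equation}

\emph{Step 1. The $k$-convex case.}
Fix $p>1$, and run the flow \eqref{eq:flow} from $M$. By Theorem \ref{thm:main}, it exists for all time. Let $R=R_+$ be as in Proposition \ref{prop:C0}. Lemma \ref{lem:radius}, applied to $M_t$, gives $\cR_{k-1}\le R$ and $V_k\le R^m$. Bernoulli's inequality $y^p\ge p(y-1)$ with $y=RF$ gives
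\[
F^{-p}\Big(F-\frac1R\Big)\le\frac{R^{p-1}}p .
\]
Hence, by \eqref{eq:dD} and \eqref{eq:NM},
\[
D'\ge-\frac m{|\Sigma|}\int_{M_t/G}s_kF^{-p}\Big(F-\frac1R\Big)d\mu_g\ge-\frac mpR^{p-1}V_k\ge-\frac mpR^{p+m-1}=\frac1p(R^m)' .
\]
So $D-R^m/p$ is nondecreasing. It tends to $0$ as $t\to\infty$, since $|D|\le R^m\to0$. Therefore
\[
D(M)\le\frac1p\Big(\max_Mr\Big)^m .
\]
Letting $p\to\infty$, we obtain $D(M)\le0$.

\emph{Step 2. The weakly $k$-convex case.}
Let $\psi=e^{-B\rho}$ with a constant $B>\max_{M,i}\kappa_i^2$, and consider $X+\eps\psi\nu$. By \eqref{eq:variation} and \eqref{eq:rho-u}, its Weingarten map, written in a suitable orthonormal frame, is
\[
(1-\eps Bu\psi)\,h+\eps\psi\big(BI-h^2+B^2\,\nabla\rho\otimes\nabla\rho\big)+O(\eps^2).
\]
For small $\eps>0$, the first term has eigenvalues in $\overline\Gamma_k$, and the rest is positive definite. So these hypersurfaces are $k$-convex and standard co-compact. We apply Step 1 and let $\eps\to0$.

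\emph{Step 3. Equality.}
Suppose that $D(M)=0$. We argue along the lines of \cite{GL}. The open set $U=\{\kappa\in\Gamma_k\}\subset M$ is nonempty by Lemma \ref{lem:graph}, so $c=1/\cR_{k-1}$ is finite and positive. Small $G$-invariant variations with compact support in $U/G$ preserve weak $k$-convexity, and hence satisfy $D\le0$. By \eqref{eq:dD}, it follows that $s_{k+1}=cs_k$ on $U$. Then \eqref{eq:NM} gives $s_k\ge c^k$ on $U$. So $U$ is closed, and $U=M$.

Now \eqref{eq:NM} gives $s_k\ge cs_{k-1}$, while $D=0$ means $V_k=cV_{k-1}$. Hence $s_k^2=s_{k-1}s_{k+1}>0$ everywhere. The equality case of Newton's inequality yields $h=cg$. By Lemma \ref{lem:graph}, $\max r\le1/c\le\min r$, so $M=\Hn(1/c)$. The converse is clear.
\end{proof}

\section{Blow-up of the Quotient Flows}\label{sec:blow}

We use the Gauss map parameterization, as in \cite{ACFM} and \cite[Section 4]{LWY1}. For a smooth function $u$ on $\Sigma$, let $\rad[u]=u\bg-\bnabla^2u$. If $\rad[u]>0$, then $X=uz-\bnabla u$ is a strictly convex standard co-compact hypersurface with normal $z$. Its principal radii are the eigenvalues of $\rad[u]$. For such hypersurfaces, \eqref{eq:flow} is equivalent to
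\begin{equation}\label{eq:dual}
\partial_tu=-f_*(\rad[u])^p,\qquad f_*(\lambda)=f(\lambda_1^{-1},\dots,\lambda_n^{-1})^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(2)]
Since $s_j(\lambda^{-1})=s_{n-j}(\lambda)/s_n(\lambda)$ and $\alpha_1=0$, we have
\[
f_*=\prod_{j=2}^k\Big(\frac{s_{n-j+1}}{s_{n-j}}\Big)^{\alpha_j}.
\]
This function is smooth and positive on $\Gamma_{n-1}$, and has positive partial derivatives there. So \eqref{eq:dual} is parabolic wherever the eigenvalues of $\rad[u]$ lie in $\Gamma_{n-1}$. This includes the case in which $\rad[u]\ge0$ has rank $n-1$.

\emph{Step 1. A degenerate initial function.}
Use the Klein coordinates $\xi=(z_1,\dots,z_n)/z_{n+1}$, and write $\xi'=(\xi_2,\dots,\xi_n)$. If $u=z_{n+1}\psi(\xi)$, then $\rad[u]=-z_{n+1}D^2\psi$ as a bilinear form in these coordinates. For small $\delta>0$, let
\[
\psi_1=\sqrt{1-|\xi|^2},\qquad\psi_2=\tfrac12\sqrt{1-|\xi'|^2}+\tfrac12-\delta .
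\]
The function $\psi_1$ corresponds to $u=1$. We have $\psi_2-\psi_1=-\delta$ at $\xi=0$, and $\psi_2-\psi_1\ge|\xi|^2/4-\delta$ everywhere. Choose a smooth convex function $\chi$ with $\chi(t)=|t|$ for $|t|\ge\delta/2$, and put
\[
\psi=\tfrac12\big(\psi_1+\psi_2-\chi(\psi_1-\psi_2)\big).
\]
Then $\psi=\psi_2$ near $0$, and $\psi=\psi_1$ for $|\xi|^2\ge6\delta$. At each point, $-D^2\psi$ dominates a convex combination of $-D^2\psi_1$ and $-D^2\psi_2$. So it is nonnegative and has rank at least $n-1$.

If $\delta$ is small, the ball $\{|\xi|^2<7\delta\}$ embeds in $\Sigma$. Let $u_0=z_{n+1}\psi$ on this ball, and $u_0=1$ on the rest of $\Sigma$. Then $u_0$ is smooth, and $\rad[u_0]\ge0$ has rank at least $n-1$ everywhere.

\emph{Step 2. The zero eigenvalue becomes negative.}
Let $o$ be the point $\xi=0$. Let $y$ be the signed distance from the hyperplane $\{z_1=0\}$ of $\Hn$, so that $z_1=\sinh y$. Near $o$ we have $u_0=\frac12\cosh y+(\frac12-\delta)z_{n+1}$. Since $\rad[z_{n+1}]=0$,
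\[
\rad[u_0]=\frac{\bg-dy\otimes dy}{2\cosh y},\qquad S_0:=f_*(\rad[u_0])^p=c\,(\cosh y)^{-p},
\]
where $c=f_*(0,\frac12,\dots,\frac12)^p>0$. Let $u^0$ be the short-time solution of \eqref{eq:dual} with initial value $u_0$, and let $e=\bnabla y(o)$. At $o$ and $t=0$,
\[
\rad[u^0](e,e)=0,\qquad\partial_t\,\rad[u^0](e,e)=-S_0+\bnabla^2S_0(e,e)=-(p+1)c<0 .
\]
So there is a small $t_0>0$ such that $u^0$ exists on $[0,t_0]$ and $\rad[u^0](e,e)<0$ at $(o,t_0)$.

\emph{Step 3. Perturbation.}
Let $u^\eps$ be the solution of \eqref{eq:dual} with initial value $u_0+\eps$, where $\eps>0$. Initially $\rad[u^\eps]=\rad[u_0]+\eps\bg>0$, so $u_0+\eps$ defines a strictly convex hypersurface $M_0$. By continuous dependence on the initial value, for small $\eps$ the solution $u^\eps$ is smooth on $\Sigma\times[0,t_0]$, and $\rad[u^\eps](e,e)<0$ at $(o,t_0)$. Hence there is a first time $T\in(0,t_0)$ at which $\rad[u^\eps]$ has a zero eigenvalue somewhere. On $[0,T)$, the function $u^\eps$ describes the solution of \eqref{eq:flow} starting from $M_0$. Its smallest principal radius tends to $0$ as $t\to T$, that is, $\max_{M_t}\kmax\to\infty$.
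\end{proof}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{ACFM} B. Andrews, X. Chen, H. Fang and J. McCoy, \emph{Expansion of co-compact convex spacelike hypersurfaces in Minkowski space by their curvature}, Indiana Univ. Math. J. \textbf{64} (2015), 635--662.

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

\bibitem{BE} H. Bahn and P. Ehrlich, \emph{A Brunn--Minkowski type theorem on the Minkowski spacetime}, Canad. J. Math. \textbf{51} (1999), 449--469.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985), 261--301.

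\bibitem{Fi} F. Fillastre, \emph{Fuchsian convex bodies: basics of Brunn--Minkowski theory}, Geom. Funct. Anal. \textbf{23} (2013), 295--333.

\bibitem{GM} Y. Gao and J. Mao, \emph{Inverse mean curvature flow for spacelike graphic hypersurfaces with boundary in Lorentz--Minkowski space $\R^{n+1}_1$}, arXiv:2104.10600.

\bibitem{Ge1} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{Ge2} C. Gerhardt, \emph{The inverse mean curvature flow in cosmological spacetimes}, Adv. Theor. Math. Phys. \textbf{12} (2008), 1183--1207.

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 1287--1325.

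\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. \textbf{183} (1999), 45--70.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{Kr} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, Dordrecht, 1987.

\bibitem{LWY1} D. Li, Z. Wang and S. Yin, \emph{Inverse Hessian curvature flow in Minkowski space I: Cocompact hypersurfaces}, arXiv:2606.14082.

\bibitem{LWY2} D. Li, Z. Wang and S. Yin, \emph{Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity}, arXiv:2608.20037.

\bibitem{RW} C. Ren and Z. Wang, \emph{On the curvature estimates for Hessian equations}, Amer. J. Math. \textbf{141} (2019), 1281--1315.

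\bibitem{Ur} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, arXiv:2608.25665.

\bibitem{Yang} F. Yang, \emph{Global curvature estimates for $k$-convex hypersurfaces}, arXiv:2609.15858.

\end{thebibliography}

\end{document}
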